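# A short proof of the Hall ray and the Hurwitz bound for nonarchimedean quadratic Lagrange spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkkonen and Paulin proved that the quadratic Lagrange spectrum of a quadratic Laurent series over $\mathbb F_q$ is bounded by $q^{-2}$ and contains a Hall ray. They also proved the second assertion for every function field and every finite index subgroup of the modular group. We give a short elementary proof in the same generality. The Hall ray follows from a Liouville inequality and a greedy choice of nested balls. The proof uses no periodicity, and it shows that the ray contains every $q^{-m}$ smaller than $1/|D|$, where $D$ is the discriminant.

## 1. Introduction

### Setting and statement

Let $K$ be a function field over a finite field, $v$ a place of $K$, and $F$ the completion of $K$ at $v$. Let $q$ be the order of the residue field of $F$, and put $|x|=q^{-v(x)}$. Let $R$ be the ring of elements of $K$ with no pole outside $v$. We use the following standard facts:

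- $R$ is integrally closed and unbounded, with fraction field $K$.
- $|a|\ge1$ for every nonzero $a\in R$. In particular, units of $R$ have absolute value $1$.

Let $\Gamma$ be a finite index subgroup of $\mathrm{PGL}_2(R)=\mathrm{GL}_2(R)/R^\times$, acting by homographies. The *polynomial case* is
$$R=\mathbb F_q[Y],\qquad F=\mathbb F_q((Y^{-1})),\qquad \Gamma=\mathrm{PGL}_2(R).$$

Fix $\alpha\in F$ quadratic over $K$, and let $\sigma$ be the nontrivial automorphism of $K(\alpha)/K$. (This extension is separable. In characteristic $2$, the only inseparable quadratic extension of $K$ is $K^{1/2}$, which contains a square root of a uniformiser and so does not embed in $F$.) Put
$$\Theta=\Gamma\cdot\{\alpha,\alpha^\sigma\}\subset K(\alpha)\smallsetminus K,\qquad r(\beta)=|\beta-\beta^\sigma|.$$
The *quadratic Lagrange spectrum* $\mathrm{Sp}$ is the set of values of
$$c(x)=\liminf_{\beta\in\Theta,\ r(\beta)\to0}\frac{|x-\beta|}{r(\beta)},\qquad x\in F\smallsetminus(K\cup\Theta).$$
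Choose a quadratic polynomial $f\in R[X]$ with $f(\alpha)=0$. Let $D\neq 0$ be its discriminant, and put $\Delta=|D|^{1/2}\ge1$.

**Theorem.**

1. *(Upper bound.) In the polynomial case, $c(x)\le q^{-2}$ for all $x\in F\smallsetminus(K\cup\Theta)$.*
2. *(Hall ray.) For all $K$, $v$, $\Gamma$ and $\alpha$, we have $q^{-m}\in\mathrm{Sp}$ for every integer $m$ with $q^m>|D|$.*

### Previous proofs

With a different threshold in (2), this is due to Parkkonen and Paulin [PP, Theorems 1.1 and 3.4]. I know of two earlier proofs.

The proof in [PP] uses the action of $\Gamma$ on the Bruhat–Tits tree and the cusps of the quotient. It needs a loxodromic element fixing $\alpha$, a bound on the overlaps between translates of its axis, and a dictionary between overlaps and approximation. A geodesic is then built by an induction with two cases. The resulting threshold is $m\ge2(k+1)\ell-3$, where $\ell$ is a translation length and $k$ is the order of a vertex stabiliser.

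Bugeaud [B] gave a proof by continued fractions, in the polynomial case only. It uses the periodicity of the expansion of $\alpha$, analogues of the theorems of Galois and Serret, exact distance formulas, and a determination of the relevant approximants [B, §2 and Lemma 3.1]. It then adjusts a family of periodic words to obtain each value. The stated threshold is $m\ge2d(s+1)$, where $s$ is the length of the period and $d$ is the largest degree in it [B, Theorem 4.3].

### What is new

Our proof of (2) has the generality of [PP] and uses none of these tools. It needs no element of $\Gamma$ fixing $\alpha$, no information on the quotient graph, and no continued fractions.

Nested balls around well separated points are a classical device in exact approximation; see for instance [BGN]. The idea of heading towards a point of $\Theta$ and then turning off is already in [PP]. The simplification lies in the rule for turning: *turn only when the next step would give too good an approximation by some element of $\Theta$*. We never need to know which element this is, and we only have to compare elements with the same value of $r$.

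The threshold in terms of $D$ also appears to be new, and it does not depend on $\Gamma$. In the polynomial case, a period $b_1,\dots,b_s$ gives an equation with $\deg D=2\sum\deg b_i$. Our threshold is then at most $2ds+1$, which improves that of [B].

For (1), the easier part, we use the same approximants as [B] and replace their analysis by one identity.

Sections 2–4 contain the whole proof. Section 5 gives complements that the proof does not need.

## 2. The orbit is separated and dense

**Lemma 1.** *Let $\beta\in\Theta$.*

*(a) $\beta$ is a root of some $AX^2+BX+C\in R[X]$ with $|A|\,r(\beta)=\Delta$. In particular, $r(\beta)\le\Delta$.*

*(b) If $\gamma\in\Theta$, $\gamma\ne\beta$ and $r(\gamma)=r(\beta)$, then $|\beta-\gamma|\ge r(\beta)/\Delta^2$.*

*(c) If $\xi=P/Q$ with $P,Q\in R$, then $|\xi-\beta|\,|\xi-\beta^\sigma|\ge r(\beta)/(\Delta|Q|^2)$.*

*Proof.* (a) Choose $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{GL}_2(R)$ with $f(g\beta)=0$, and take the polynomial $(cX+d)^2f(gX)$. Its discriminant is $(\det g)^2D$, and it is also $A^2(\beta-\beta^\sigma)^2$.

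(b) Write $r=r(\beta)$, and let $A'X^2+B'X+C'$ be the polynomial given by (a) for $\gamma$. The nonzero element
$$N=AA'(\beta-\gamma)(\beta^\sigma-\gamma^\sigma)=A'C+AC'-(A\beta)(A'\gamma^\sigma)-(A\beta^\sigma)(A'\gamma)$$
is fixed by $\sigma$. It is integral over $R$, because $A\beta$, $A'\gamma$ and their conjugates are. Hence $N\in R$.

We may assume $|\beta-\gamma|\le r$. Then $|\beta^\sigma-\gamma^\sigma|\le r$ by the ultrametric inequality, so
$$1\le|N|\le(\Delta/r)^2\,|\beta-\gamma|\,r.$$

(c) The element $AQ^2(\xi-\beta)(\xi-\beta^\sigma)=AP^2+BPQ+CQ^2$ of $R$ is nonzero, so it has absolute value at least $1$. ∎

**Lemma 2.** *$\Theta$ is dense in $F$.*

*Proof.* It suffices to approximate each $\xi=P/Q$ with $P,Q\in R$. The map
$$t\mapsto u_t=\begin{pmatrix}1+tPQ&-tP^2\\ tQ^2&1-tPQ\end{pmatrix}$$
is a homomorphism from $(R,+)$ to $\mathrm{SL}_2(R)$, and
$$\frac1{u_t\alpha-\xi}=\frac1{\alpha-\xi}+tQ^2.$$
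The $t$ for which $u_t$ represents an element of $\Gamma$ form a finite index subgroup of $R$. This subgroup is unbounded because $R$ is, and $u_t\alpha\to\xi$ as $|t|\to\infty$. ∎

## 3. The Hall ray

Fix $\varepsilon=q^{-m}<\Delta^{-2}$.

A *ball* is a set $\{z\in F:|z-a|\le\rho\}$ with $\rho\in q^{\mathbb Z}$. Two balls that meet are nested. A ball of radius $\rho$ is the disjoint union of at least two balls of radius $\rho/q$, its *children*. Points in different children are at distance exactly $\rho$.

The *hole* of $\beta\in\Theta$ is
$$H_\beta=\{z\in F:|z-\beta|<\varepsilon r(\beta)\},$$
a ball of radius $\varepsilon r(\beta)/q$. Call a ball *free* if no hole contains it.

**Claim.** *Every free ball $E$ contains a strictly smaller free ball $E'$ and a point $\beta\in\Theta$ such that $|z-\beta|=\varepsilon r(\beta)$ for all $z\in E'$.*

*Proof.* By Lemma 2, pick $\theta\in\Theta\cap E$. Starting from $E$, pass repeatedly to the child containing $\theta$. We eventually get inside $H_\theta$, so there is a last free ball $L$ on the way. Let $\rho$ be its radius.

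A child of $L$ that is not free lies in a hole that does not contain $L$, so it equals that hole. Hence some child of $L$ is a hole $H_\beta$, and $\varepsilon r(\beta)=\rho$.

Let $E'$ be any other child of $L$. Its points are at distance $\rho=\varepsilon r(\beta)$ from $\beta$. If $E'$ were not free, it would also be a hole $H_\gamma$. We would then have $r(\gamma)=r(\beta)$ and $|\beta-\gamma|=\varepsilon r(\beta)$, contrary to Lemma 1(b). ∎

*Proof of part (2).* A ball $E_0$ of radius $\Delta$ is free, since all holes are smaller by Lemma 1(a). The Claim gives free balls $E_0\supsetneq E_1\supsetneq\cdots$ and points $\beta_n\in\Theta\cap E_n$ with $|z-\beta_n|=\varepsilon r(\beta_n)$ on $E_{n+1}$.

Since $F$ is complete, these balls shrink to a point $x$. A hole containing $x$ would contain $E_n$ for large $n$, so $x$ lies in no hole. Thus
$$|x-\beta|\ge\varepsilon r(\beta)\quad\text{for all }\beta\in\Theta,\qquad\text{with equality for every }\beta_n.$$
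In particular $x\notin\Theta$. Also $r(\beta_n)\to0$, because $\beta_n\to x$. As $\varepsilon<1$, we have $|x-\beta_n^\sigma|=r(\beta_n)$, so
$$\frac{|x-\beta_n|\,|x-\beta_n^\sigma|}{r(\beta_n)}=\varepsilon r(\beta_n)\longrightarrow0.$$
Hence $x\notin K$ by Lemma 1(c), and $c(x)=\varepsilon$. ∎

## 4. The upper bound

*Proof of part (1).* Call $\tau\in\Theta$ *reduced* if $|\tau|>1>|\tau^\sigma|$. To find such an element, choose $\tau\in\Theta$ with $r(\tau)$ maximal, which is possible by Lemma 1(a). Subtract a polynomial from $\tau$ so that $|\tau^\sigma|<1$. Then $r(\tau)\ge r(1/\tau)=r(\tau)/|\tau\tau^\sigma|$ forces $|\tau|>1$.

Let $x=[a_0;a_1,a_2,\dots]\notin K\cup\Theta$ have convergents $P_n/Q_n$ and complete quotients $x_n=[a_n;a_{n+1},\dots]$. For $n\ge1$, the usual recurrences show that
$$g_n(z)=\frac{P_nz+P_{n-1}}{Q_nz+Q_{n-1}}$$
has determinant $\pm1$, that $x=g_n(x_{n+1})$, and that $|x_n|=|a_n|=|Q_n/Q_{n-1}|\ge q$. The pole $y_n=-Q_{n-1}/Q_n$ of $g_n$ therefore satisfies $|y_n|<1$, and
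$$|g_n(z)-g_n(w)|=\frac{|z-w|}{|Q_n|^2\,|z-y_n|\,|w-y_n|}.$$
For any reduced $\tau$, the points $\beta_n=g_n(\tau)\in\Theta$ thus satisfy
$$|x-\beta_n|=\frac1{|Q_n|^2}\left|\frac1\tau-\frac1{x_{n+1}}\right|,\qquad r(\beta_n)=\frac1{|Q_n|^2\,|\tau^\sigma-y_n|}.$$
Hence $\beta_n\to x$ and
$$\frac{|x-\beta_n|}{r(\beta_n)}=\left|\frac1\tau-\frac1{x_{n+1}}\right|\cdot|\tau^\sigma-y_n|\le q^{-1}\cdot q^{-1}.\tag{4.1}$$

It remains to observe that, for any sequence in $\Theta$,
$$\beta_n\to x\notin\Theta\quad\Longrightarrow\quad r(\beta_n)\to0.\tag{4.2}$$
Otherwise $r$ would be constant on a subsequence, since its values lie in $q^{\mathbb Z}$ and are at most $\Delta$. By Lemma 1(b), this convergent subsequence would be eventually constant, giving $x\in\Theta$. Therefore $c(x)\le q^{-2}$. ∎

This completes the proof of the Theorem.

## 5. Complements

### 5.1. Arbitrary constant fields

Sections 2–4 do not use the finiteness of the constant field. The Theorem therefore holds over any constant field, for separable $\alpha$, with $q>1$ now denoting only the base of the absolute value. This includes $F=\mathbb Q((Y^{-1}))$. There, quadratic irrationals need not have periodic continued fractions (see [S]), so the earlier proofs do not apply.

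### 5.2. Closedness and boundedness for general $K$, $v$, $\Gamma$

We also recover [PP, Proposition 3.3]. Note that (4.2) holds in general.

*The spectrum contains $0$, and so is closed.* By Lemma 2 and (4.2), the open sets
$$U_n=\bigcup_{\beta\in\Theta,\ r(\beta)<1/n}\{z:|z-\beta|<r(\beta)/n\}$$
are dense. By Baire's theorem, $\bigcap U_n$ contains a point $x$ outside the countable set $K\cup\Theta$, and $c(x)=0$.

*The spectrum is bounded.* Let $x\notin K\cup\Theta$. For $T\in q^{\mathbb N}$, put
$$\psi(T)=\min\{|Qx-P|:P,Q\in R,\ 0<|Q|\le T\}>0.$$
Dirichlet's theorem (the pigeonhole principle in the compact group $F/R$) gives $\psi(T)\le\kappa/T$, with $\kappa$ independent of $x$. So $\psi(T)<\psi(T/q)$ for infinitely many $T$.

For such $T$, let $(P,Q)$ and $(P',Q')$ attain $\psi(T)$ and $\psi(T/q)$. Put $M=\begin{pmatrix}P&P'\\Q&Q'\end{pmatrix}$. Then $|Q|=T$ and $0<|\det M|=T\psi(T/q)\le q\kappa$. Moreover, $x'=M^{-1}x$ and $y=M^{-1}\infty$ satisfy $|x'|>1>|y|$.

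The rows of $M$ span a module between $(\det M)R^2$ and $R^2$, for which there are finitely many possibilities. Hence, as a homography, $M\in\Gamma M_0$ with $M_0$ in a finite set independent of $x$ and $T$. Let $\tau$ be whichever of $M_0^{-1}\alpha$ and $M_0^{-1}\alpha^\sigma$ is farther from $y$, so that $|\tau-y|\ge|\tau-\tau^\sigma|$. For $\beta=M\tau\in\Theta$, the computation of Section 4 gives
$$|x-\beta|=\frac{|\det M|\,|1-\tau/x'|}{T^2\,|\tau-y|},\qquad\frac{|x-\beta|}{r(\beta)}=\frac{|1-\tau/x'|\,|\tau^\sigma-y|}{|\tau-\tau^\sigma|}.$$
Since $\tau$ ranges over a fixed finite set, the first quantity tends to $0$ and the second is bounded independently of $x$. We conclude by (4.2).

### 5.3. The golden ratio

*In the polynomial case, if $\deg D=2$, then $\mathrm{Sp}=\{0\}\cup\{q^{-m}:m\ge2\}$.*

This contains [PP, Theorem 1.3], since $[Y;Y,Y,\dots]$ is a root of $X^2-YX-1$.

*Proof.* By the Theorem and §5.2, it suffices to find $x$ with $c(x)\ge\Delta^{-2}=q^{-2}$. Among the uncountably many irrational $x$ with $|a_n|>\Delta$ for all $n\ge1$, choose one outside $\Theta$. Its convergents $\xi_n=P_n/Q_n$ satisfy
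$$|x-\xi_n|=\frac1{|Q_nQ_{n+1}|}<\frac1{\Delta|Q_n|^2}.$$
Let $\beta\in\Theta$ have $r=r(\beta)$ small. We may assume $|x-\beta|\le r$, so that also $|x-\beta^\sigma|\le r$. Choose $n$ with $|x-\xi_n|\le r<|x-\xi_{n-1}|$.

Lemma 1(c) at $\xi_{n-1}$ gives $|Q_n|^{-2}\ge r/\Delta$. At $\xi_n$, it gives $|\xi_n-\beta|\ge1/(\Delta|Q_n|^2)>|x-\xi_n|$. Hence $|x-\beta|=|\xi_n-\beta|\ge r/\Delta^2$. ∎

### 5.4. A caveat about equality in the upper bound

Theorem 1.2 of the arXiv version of [PP] is a separate statement. It asserts that $\max\mathrm{Sp}=q^{-2}$ whenever the period of $\alpha$ has length at most $q-1$. Identity (4.1) shows that this fails as stated.

Take $q\ge3$ and $\alpha=[Y;Y^2,Y,Y^2,\dots]$, a root of $YX^2-Y^2X-1$. Then $|\alpha|=q$ and $|\alpha^\sigma|=q^{-2}$. For every $\lambda\in\mathbb F_q^\times$, the element $\lambda\alpha$ lies in $\Theta$ and is reduced. Let $x\notin K\cup\Theta$.

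- Suppose that infinitely many $a_{n+1}$ have degree $1$. Then infinitely many of these share a leading coefficient $\lambda$. With $\tau=\lambda\alpha$, the first factor in (4.1) is at most $q^{-2}$ for these $n$.
- Otherwise $|y_n|\le q^{-2}$ for large $n$. With $\tau=\alpha$, the second factor in (4.1) is at most $q^{-2}$.

Thus $\max\mathrm{Sp}\le q^{-3}$, although the period has length $2$. The proof of [PP, Proposition 4.8] overlooks that multiplication by $\lambda$ rescales the partial quotients. This does not affect the Theorem above.

## References

Numbering in [PP] and [B] refers to the arXiv versions.

[BGN] P. Bandi, A. Ghosh and D. Nandi, *Exact approximation order and well-distributed sets*, arXiv:2208.14204.

[B] Y. Bugeaud, *Nonarchimedean quadratic Lagrange spectra and continued fractions in power series fields*, Fund. Math. (2019); arXiv:1804.03566.

[PP] J. Parkkonen and F. Paulin, *On the nonarchimedean quadratic Lagrange spectra*, arXiv:1801.08046.

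[S] W. M. Schmidt, *On continued fractions and diophantine approximation in power series fields*, Acta Arith. 95 (2000), 139–166.
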